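\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\dot{\mathcal U}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rib}{\mathbf r}
\newcommand{\ee}{\mathsf e}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Pol}{Pol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\title{A universal colored skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the colored skein relation of Hogancamp, Rose and Wedrich from singular Soergel bimodules over a field to categorified quantum $\mathfrak{sl}_3$ over the integers. We extend it from one web to all indecomposable two-strand webs, with arbitrary boundary colors. The relation comes from a canonical filtration on a quotient of the polynomial representation of a quiver Hecke algebra. We also prove, over the integers, the conjecture stated by Beliakova and Habiro that the categorical inverse ribbon element of quantum $\mathfrak{sl}_2$ is the square of the Rickard complex.
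\end{abstract}

\maketitle

\section{Introduction}

The HOMFLYPT polynomial is computed by changing crossings. In the Hecke algebra, the rule for doing so reads
\[
\sigma-\sigma^{-1}=q-q^{-1}.
\]
Soergel bimodules lift this to a homotopy equivalence: the cone of a map between the two Rouquier complexes of a crossing is a Koszul complex on the identity bimodule.

For links colored by one-column Young diagrams, crossings are represented by Rickard complexes of singular Soergel bimodules. The corresponding rule is due to Hogancamp, Rose and Wedrich \cite{HRW}. Split a $b$-colored strand into edges labeled $b-s$ and $s$, lead an $a$-colored strand over the first edge and under the second, and merge the edges again. They proved that these \emph{threaded digons} form a one-sided twisted complex that is homotopy equivalent to a Koszul complex on a web with one rung \cite[Theorem 3.4, Corollary 1.3]{HRW}.

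They work over a field and expect the result to hold over $\Z$. Their proof uses a model for the colored full twist, which confirms \cite[Conjecture 1.3]{BH} in the integrable quotients of categorified quantum $\mathfrak{sl}_2$. Wang \cite{Wang} has since constructed minimal complexes of singular Soergel bimodules for all colored two-strand braids. For two crossings he recovers the same model.

\medskip

Our goal is a skein relation that holds over $\Z$, applies to every web, and does not depend on a choice of representation. Consider ladders with three uprights, whose rungs are the generators $E_1,E_2$ of $U_q^+(\mathfrak{sl}_3)$. Lusztig's root vectors $x_+=E_2E_1-qE_1E_2$ and $x_-=E_1E_2-qE_2E_1$ carry a rung past the middle upright, one on each side of it. The decategorified skein relation is then an image of the identity
\[
\sum_{s=0}^m q^{sm}\,x_-^{(s)}x_+^{(m-s)}=\prod_{k=1}^m(1-q^{2k})\;E_2^{(m)}E_1^{(m)} .
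\]

Let $\U^+$ be the Khovanov--Lauda--Rouquier categorification of $U_q^+(\mathfrak{sl}_3)$ over $\Z$. Fix $0\le m\le n$ and put $r=n-m$. The objects
\[
P_j=E_2^{(m-j)}E_1^{(n)}E_2^{(j)},\qquad 0\le j\le m,
\]
are, up to shift, all the indecomposable objects of their weight \cite{Sto}. The case $m>n$ is obtained by exchanging $1$ and $2$. The divided powers $x_\pm^{(k)}$ lift to complexes
\[
X_+^{(k)}=\bigoplus_{j=0}^k q^jt^{-j}E_2^{(k-j)}E_1^{(k)}E_2^{(j)},\qquad
X_-^{(k)}=\bigoplus_{j=0}^k q^jt^{-j}E_2^{(j)}E_1^{(k)}E_2^{(k-j)},
\]
whose differentials are given in \S\ref{ss:res}. The universal threaded digons are
\[
D_s=X_-^{(s)}\,E_1^{(r)}\,X_+^{(m-s)},\qquad 0\le s\le m.
\]
Let $\X$ and $\Y$ be the alphabets of dots on the strands colored $2$ and $1$, respectively. Write $K(-)$ for the Koszul complex of the $m$ central elements $e_k(\Y-\X)$ with $r<k\le n$.

\begin{thm}[Universal skein relation]\label{thm:A}
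The following homotopy equivalences hold in $\U^+$ over $\Z$. They therefore hold in every 2-representation, over every commutative ring.
\begin{enumerate}
\item[(a)] With a twist that strictly increases $s$,
\[
K\big(E_2^{(m)}E_1^{(n)}\big)\simeq\tw\Big(\bigoplus_{s=0}^m q^{sn}D_s\Big).
\]
\item[(b)] For every $0\le j\le m$, with a twist that strictly increases $i+l$,
\[
K(P_j)\simeq\tw\Big(\bigoplus_{i=0}^{m-j}\bigoplus_{l=0}^{j}
q^{\,j(m-j)+i(n-j)+l(r+j)}\qbin{s}{i}\qbin{m-s}{l}D_s\Big),
\]
where $s=j+i-l$.
\item[(c)] With a twist that strictly decreases $s$,
\[
X_+^{(m)}\simeq\tw\Big(\bigoplus_{s=0}^m q^{s(m-s+1)}t^{-s}\,K\big(E_2^{(m-s)}E_1^{(m-s)}\big)\,X_-^{(s)}\Big).
\]
\end{enumerate}
\end{thm}

Part (c) solves the skein relation for the positive crossing. The twist in (a) is unique up to filtered homotopy equivalence; see Remark \ref{rem:unique}.

To pass to bimodules, fix colors with $a+b=c+d$ and $r=c-b\ge0$. The case $c<b$ is its reflection, in which the two strands are exchanged. Consider the webs
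\[
W_j=F^{(a-c+j)}E^{(j)}\one_{a,b}\colon (a,b)\to(c,d).
\]
Over $\mathbb Q$, the nonzero ones are all the indecomposable singular Soergel bimodules with this boundary. Let $\mathsf D_s$ be the threaded digon in which an extra rung labeled $r$ leaves the $a$-strand between the two crossings; see \eqref{eq:digon}.

\begin{thm}\label{thm:B}
Over $\Z$, parts (a) and (b) of Theorem \ref{thm:A} hold for singular Soergel bimodules after the substitutions $(m,n)=(b,c)$, $P_j\mapsto W_j$ and $D_s\mapsto q^{b-s}t^{s-b}\mathsf D_s$. In particular,
\[
\tw\Big(\bigoplus_{s=0}^b q^{s(c-1)}t^s\,\mathsf D_s\Big)\simeq q^{-b}t^b\,K(W_0).
\]
Part (c) expresses the positive crossing $C_{a,b}$ through negative crossings and Koszul complexes on one-rung webs.
\end{thm}

For $c=b$, the displayed equivalence is the integral form of \cite[Corollary 1.3]{HRW}. The version with full twists, \cite[Theorem 3.4]{HRW}, also holds over $\Z$ (Corollary \ref{cor:HRW}).

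The same methods remove the restriction to integrable quotients from the full twist formula. Let $T$ be the Rickard complex in $\U(\mathfrak{sl}_2)$. Let $\rib$ be the total complex of the inverse ribbon bicomplex of Beliakova and Habiro, normalized as in \S\ref{ss:rib}.

\begin{thm}\label{thm:C}
For every weight $\lambda\in\Z$, we have $T^2\one_\lambda\simeq q^\lambda t^{-\lambda}\,\rib\one_\lambda$ in $\U(\mathfrak{sl}_2)$ over $\Z$.
\end{thm}

This proves \cite[Conjecture 1.3]{BH}, which is Conjecture 3 in the arXiv version and is attributed there to Cautis. We do not address the naturality and decomposability conjectures of that paper.

\begin{exa}
For $m=n=1$, Theorem \ref{thm:A}(a) comes from a short exact sequence of modules. If $\Delta_\pm$ denotes the module resolved by $X_\pm^{(1)}$, the sequence is
\[
0\to q\Delta_-\to E_2E_1/(x-y)\to\Delta_+\to0 .
\]
For $m=n=2$, parts (a) and (b) give, with longer arrows omitted,
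\begin{align*}
K(E_2^{(2)}E_1^{(2)})&\simeq\big(D_0\to q^2D_1\to q^4D_2\big),\\
K(E_2E_1^{(2)}E_2)&\simeq\big(qD_1\to q^2[2](D_0\oplus D_2)\to q^3D_1\big).
\end{align*}
\end{exa}

\begin{rem}
The idea of obtaining the skein relation by filtering a Koszul complex is from \cite{HRW}. Here we filter its cohomology as a module over a quiver Hecke algebra, and the proof of Theorem \ref{thm:A} does not use full twists. The modules resolved by $X_\pm^{(k)}$ are standard modules in the sense of \cite{BKM}. Resolutions of this kind appear in \cite{BKS,V1}, and our proof of exactness follows the restriction method of \cite{V1}. Proposition \ref{prop:FT} follows the outline of \cite[Theorem 3.24]{HRW}. The idea of recovering $\U(\mathfrak{sl}_2)$ from its integrable quotients is from \cite{BL}; see also \cite{V2}.
\end{rem}

\begin{conv}
All rings and modules are graded and defined over $\Z$. The symbols $q$ and $t$ raise internal and cohomological degree by one. Balanced quantum binomial coefficients denote direct sums of shifts. A one-sided twisted complex $\tw(\bigoplus A_s)$ is the sum of the complexes $A_s$, with extra differential components (the twist) that are strictly triangular in the stated order.
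\end{conv}

\section{Quiver Hecke algebras, webs, and bimodules}

\subsection{Symmetric functions}

We write $\Sym(\X_1|\cdots|\X_k)$ for the ring of polynomials that are symmetric in each alphabet separately. We sometimes list only the sizes of the alphabets. Variables have degree $2$.

Let $\X=\{x_1,\dots,x_m\}$, $\Y=\{y_1,\dots,y_n\}$ and $Z=\Sym(\X|\Y)$. Let $z_k=e_k(\Y-\X)$ be the coefficient of $v^k$ in $\prod(1+y_iv)/\prod(1+x_iv)$, and put
\[
I=(z_{r+1},\dots,z_n)\subset Z.
\]
The ring $Z$ is polynomial on $e_1(\X),\dots,e_m(\X),z_1,\dots,z_n$. Hence the generators of $I$ form a regular sequence. Moreover $Z/I=\Sym(\X|\Y^\circ)$, where $\Y=\X+\Y^\circ$ and $|\Y^\circ|=r$. The Koszul complex $K(A)$ has an exterior generator of weight $q^{2k}t^{-1}$ for each generator $z_k$ of $I$. If $A$ is a free $Z$-module, then $K(A)$ resolves $A/IA$.

Put $f(v)=\prod(v-x_i)$ and $g(v)=\prod(v-y_i)$, and let $\rho$ be the remainder of $g$ on division by $f$. Expanding $g/f$ at infinity shows that the coefficients of $\rho$ also generate $I$. In particular,
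\begin{equation}\label{eq:g}
g(x_i)=\rho(x_i)\in I\,\Z[x,y].
\end{equation}

\subsection{The quiver Hecke algebra of type $A_2$}

Let $R=R_{m,n}$ be the quiver Hecke algebra with $m$ strands of color $2$ and $n$ strands of color $1$ \cite{KL1,Rou}. It is generated by idempotents $e(\mathbf i)$ indexed by words, dots of degree $2$, and crossings $\psi_k$. A crossing has degree $-2$ if its two colors agree, and degree $1$ otherwise.

We fix signs by means of the faithful representation $\Pol=\bigoplus_{\mathbf i}\Z[x,y]e(\mathbf i)$.
\begin{itemize}
\item A dot on the $k$th strand of color $2$ acts by $x_k$, and a dot on the $k$th strand of color $1$ acts by $y_k$.
\item A crossing of equal colors acts by a divided difference.
\item A crossing $21\to12$ acts by the identity. A crossing $12\to21$ multiplies by $x-y$, in the variables of its two strands.
\end{itemize}
We identify $\U^+$ with the category of finitely generated projective modules under the induction product $\circ$. Left-right reflection, with a sign on crossings of equal colors, is an automorphism of $R$. It reverses products and exchanges $P_j$ with $P_{m-j}$. We call its effect the \emph{mirror image}.

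We use the following facts from \cite[\S\S2--3]{KL1}.
\begin{enumerate}
\item[(R1)] For any choice of reduced words, the elements $\psi_w\,p\,e(\mathbf i)$ form a basis of $R$. Here $w$ is a permutation and $p$ is a monomial in the dots. The ring $Z$ is central.
\item[(R2)] The nilHecke algebra on $k$ strands is $\End_{\Sym(k)}\Z[x_1,\dots,x_k]$. The module $E_i^{(k)}$ is its polynomial representation, generated in degree $-\binom k2$. Compatibly with the action of $\Sym(k|l)$,
\[
E_i^{(k)}\circ E_i^{(l)}\cong q^{-kl}E_i^{(k+l)}\otimes_{\Sym(k+l)}\Sym(k|l).
\]
\item[(R3)] We have $M\circ N=\bigoplus_w\psi_w\otimes(M\otimes N)$, summed over shuffles $w$. A restriction of $M\circ N$ has a Mackey filtration. Its subquotients are products of restrictions of $M$ and $N$, shifted by the degree of the diagram that regroups the strands.
\item[(R4)] Over any field, the number of simple graded $R$-modules up to shift is the dimension of the corresponding weight space of $U_q^+(\mathfrak{sl}_3)$. This dimension is $m+1$.
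\end{enumerate}
Let $p_j$ be the generator $1\otimes1\otimes1$ of $P_j$. By (R3), $P_j=\bigoplus_w\psi_w\Z[x,y]p_j$, summed over shuffles of its three factors. In particular, $P_j$ is free over $Z$.

\subsection{Webs and Rickard complexes}\label{ss:webs}

We follow the conventions of \cite[\S2]{HRW}, with integer coefficients. Webs are read from right to left. They are built from merges $M_{k,l}$ and splits $S_{k,l}$ using composition $\star$ and juxtaposition $\boxtimes$. On two strands, the outgoing alphabets are $\X_1,\X_2$ and the incoming ones are $\X_1',\X_2'$.

There are 2-functors $\Phi$ from categorified quantum $\mathfrak{gl}_k$ to singular Soergel bimodules \cite{KL3,QR}, \cite[Proposition 2.18]{HRW}. They send $E_i^{(l)}$ to a rung that moves $l$ from upright $i+1$ to upright $i$, and $F_i^{(l)}$ to the opposite rung. They send dots to the variables on the rungs. Their defining formulas have integer coefficients. The bimodules are torsion-free, so an identity between integral maps may be checked over $\mathbb Q$.

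The shifted Rickard complex \cite{Cau}, \cite[Definition 2.28]{HRW} is
\[
{}_{(c,d)}C_{(a,b)}=\bigoplus_{k}q^{-k(r+1)}t^kW_{b-k},\qquad r=c-b.
\]
Its differential $\chi_0^+$ caps off one thin strand from each rung. For $r=0$ it is the positive crossing $C_{a,b}$. The negative crossing is $C^\vee_{a,b}=\bigoplus_kq^kt^{-k}W_{b-k}$. We need two facts about these complexes.
\begin{enumerate}
\item[(W1)] For $r\ge0$, the element $z_{r+1}=e_{r+1}(\X_1-\X_2')$ is null-homotopic on ${}_{(c,d)}C_{(a,b)}$. Likewise $z_1$ is null-homotopic on $C^\vee_{a,b}$. For $r<0$ the shifted complex is contractible. The homotopies, given in \cite[Lemma 2.30]{HRW}, are integral.
\item[(W2)] For $r\ge0$, the rational maps $W_j\to W_{j-1}$ of degree $r+1$ form a space of dimension at most one \cite[Corollary B.2]{HRW}. By duality, the same is true in the opposite direction.
\end{enumerate}
The threaded digon of Theorem \ref{thm:B} is
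\begin{equation}\label{eq:digon}
\begin{aligned}
\mathsf D_s={}&(M_{c-s,s}\boxtimes\one_d)\star(\one_{c-s}\boxtimes C^\vee_{d,s})\star(E^{(r)}\one_{b-s,a}\boxtimes\one_s)\\
&\star(C_{a,b-s}\boxtimes\one_s)\star(\one_a\boxtimes S_{b-s,s}).
\end{aligned}
\end{equation}

\section{The universal skein relation}

In \S\ref{ss:filt} we filter the module $P_0/IP_0$. In \S\ref{ss:res} we compute products and projective resolutions of its layers. Theorem \ref{thm:A} is proved in \S\ref{ss:proofA}.

\subsection{The filtration}\label{ss:filt}

Consider the words $w_s=2^{m-s}1^n2^s$. Each has a left, a middle and a right block. The product of the nilHecke algebras of these blocks has center $S_s=\Sym(\X'|\Y|\X'')$, where $|\X'|=m-s$ and $|\X''|=s$.

Put $\ee_sM=\Hom_R(P_s,M)$. This is an exact functor to graded $S_s$-modules. Up to shift, (R2) identifies $\ee_sM$ with the part of $e(w_s)M$ killed by all crossings within the blocks, and gives
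\begin{equation}\label{eq:morita}
e(w_s)M\cong\Z[x,y]\otimes_{S_s}\ee_sM .
\end{equation}
We say that $M$ is \emph{concentrated at $s$} if $e(w_k)M=0$ for all $k\ne s$.

Call a permutation from $w_k$ to $w_j$ \emph{backward} if some strand goes from the right block to the left block. If $j<k$, every permutation is backward. If $j=k$, every permutation that is not backward preserves the blocks.

The minimal double coset representative of a backward permutation carries the first strand of the right block across the middle block. We can therefore choose reduced words with the following property.
\begin{enumerate}
\item[$(*)$] For backward $w$, the diagram $\psi_w$ begins with crossings within the blocks, and next moves one strand leftwards across the whole middle block. In particular, it factors through $e(w_{k-1})$.
\end{enumerate}

Let $\bar P_j=P_j/IP_j$. Let $\mathcal F^s\subset\bar P_0$ be the submodule generated by the spaces $e(w_k)\bar P_0$ with $k\ge s$. Then $\mathcal F^0=\bar P_0$ and $\mathcal F^{m+1}=0$. Define
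\begin{equation}\label{eq:layers}
\Delta(m-s,r,s):=q^{-s(r+s)}\,\mathcal F^s/\mathcal F^{s+1}.
\end{equation}

\begin{prop}\label{prop:filt}
The module $\Delta(m-s,r,s)$ is concentrated at $s$, and
\[
\ee_s\Delta(m-s,r,s)\cong S_s/IS_s=\Sym(\X'|\Y^\circ|\X''),
\]
with generator in degree $0$. The same holds over any field.
\end{prop}

\begin{proof}
There is exactly one shuffle from $w_0$ to any given word. Its crossings are all of type $21\to12$, and so act on $\Pol$ by the identity. Hence the map $p_0\mapsto1\cdot e(w_0)$ is an isomorphism $P_0\to\Pol$.

Let $j<k$. By $(*)$, each basis element of $e(w_j)Re(w_k)$ moves a strand leftwards across the middle block. On $\Pol$ this move multiplies by some $g(x_i)$. By \eqref{eq:g} and centrality of $I$, the basis element acts by zero on $\bar P_0$.

It follows that $e(w_j)\mathcal F^s=0$ for $j<s$, while $e(w_j)\mathcal F^s=e(w_j)\bar P_0$ for $j\ge s$. So $\mathcal F^s/\mathcal F^{s+1}$ is concentrated at $s$. Its $w_s$-component is $\Z[x,y]/I\Z[x,y]$, which corresponds to $S_s/IS_s$ under \eqref{eq:morita}. The generator has degree
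\[
ns+\deg p_0-\deg p_s=ns-s(m-s)=s(r+s).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:conc}
\begin{enumerate}
\item If $\ee_sM=0$ for all $s$, then $M=0$.
\item The functor $\ee_s$ is fully faithful on modules concentrated at $s$.
\item A module concentrated at $0$ is annihilated by $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over $\mathbb F_p$, each module $\Delta(m-s,r,s)$ has a simple subquotient that is concentrated at $s$ and is not killed by $e(w_s)$. These $m+1$ simple modules are distinct, so by (R4) there are no others. Hence the quotient of $R$ by the idempotents $e(w_0),\dots,e(w_m)$ vanishes modulo every prime. This quotient is finitely generated over $\Z$ in each degree, so it is zero.

(2) Let $R'$ be the quotient of $R$ by all $e(w_k)$ with $k\neq s$. By (1), $R'e(w_s)R'=R'$, so $R'$ is Morita equivalent to $e(w_s)R'e(w_s)$. By $(*)$, the latter is a quotient of the product of the three nilHecke algebras. That product is a matrix algebra over $S_s$.

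(3) We may assume $m\geq1$. The element $g(x_m)e(w_0)$ is the diagram that moves one strand across the middle block and back. It factors through $e(w_1)$, so $\rho(x_m)$ kills $e(w_0)M$. The powers $1,x_m,\dots,x_m^{m-1}$ belong to a basis of $\Z[x,y]$ over $Z$. By \eqref{eq:morita}, every coefficient of $\rho$ therefore kills $\ee_0M$. Now apply (1) to $IM$.
\end{proof}

Proposition \ref{prop:filt} thus characterizes $\Delta(u,r,s)$ up to isomorphism. In particular, its mirror image is $\Delta(s,r,u)$, and $\Delta(0,r,0)=E_1^{(r)}$. Applying Lemma \ref{lem:conc}(1) to the torsion submodule shows that $\Delta(u,r,s)$ is torsion-free over $\Z$. So induction is exact on these modules and their extensions.

\subsection{Products and resolutions}\label{ss:res}

\begin{lem}\label{lem:prod}
The product $\Delta(u,r,s)\circ\Delta(u',r',s')$ is isomorphic to
\[
q^{-(ur'+rs'+us'+su')}\qbin{u+u'}{u}\qbin{r+r'}{r}\qbin{s+s'}{s}\Delta(u+u',r+r',s+s').
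\]
\end{lem}

\begin{proof}
Put $n=u+r+s$ and $n'=u'+r'+s'$. If $w_k$ is a shuffle of words from the two factors, then these words have the form $w_i$ and $w_{i'}$ with $i+i'=k$. Hence the product is concentrated at $s+s'$. Moreover, the Mackey filtration of its $w_{s+s'}$-component has a single nonzero subquotient.

The diagram that regroups the six blocks has degree $u'n+n's-2u's$. By (R2), inducing within the three blocks contributes $-(uu'+nn'+ss')$. So $\ee_{s+s'}$ of the product is $\Sym(u|r|s)\otimes\Sym(u'|r'|s')$, shifted by the sum of these two numbers.

This module is free over $\Sym(u+u'|r+r'|s+s')$. Its graded rank is $q^{uu'+rr'+ss'}$ times the three binomial coefficients. Finally,
\[
u'n+n's-2u's-nn'+rr'=-(ur'+rs'+us'+su'),
\]
and Lemma \ref{lem:conc}(2) gives the result.
\end{proof}

Let $\gamma$ be the diagram that carries the last strand of the left block to the far right. Define
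\[
d\colon P_j\to P_{j-1},\qquad d(p_j)=\gamma\,p_{j-1}.
\]
To see that this is well defined, consider a crossing within a block of $w_j$. It either slides through $\gamma$ and kills $p_{j-1}$, or it produces a double crossing of equal colors, which is zero. The slides are exact, because the braid relation has a correction term only for the colors $121$ and $212$.

Similarly, the two moving strands in $\gamma\gamma\,p_{j-2}$ cross each other once. This crossing slides down onto $p_{j-2}$, so $d^2=0$. The degree of $d$ is $n-2(j-1)+\deg p_{j-1}-\deg p_j=r+1$. We obtain a complex
\[
X_{m,n}=\Big(\bigoplus_{j=0}^mq^{j(r+1)}t^{-j}P_j,\ d\Big).
\]
We set $X_+^{(k)}=X_{k,k}$ and let $X_-^{(k)}$ be its mirror image.

\begin{prop}\label{prop:res}
The complex $X_{m,n}$ is a projective resolution of $\Delta(m,r,0)$.
\end{prop}

\begin{proof}
We may assume $m\ge1$. Restrict to words ending in $2$, which gives modules over $R_{m-1,n}\otimes\Z[x]$. The restriction of $P_j$ has a two-step Mackey filtration. The submodule $A_j$ is spanned by the shuffles whose last strand comes from the right block. Let $B_j$ be the quotient. Then $A_0=B_m=0$. For $1\le j\le m$, both $A_j$ and $B_{j-1}$ are shifts of
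\[
E_2^{(m-j)}E_1^{(n)}E_2^{(j-1)}\otimes\Z[x],
\]
with generators $p_j$ and $\gamma p_{j-1}$ respectively. So $d$ induces isomorphisms $A_j\to B_{j-1}$. The restricted complex is therefore $A\oplus dA$, where $A=\bigoplus A_j$, and it is acyclic.

The words $w_1,\dots,w_m$ end in $2$. Hence the cohomology of $X_{m,n}$ is concentrated at $0$, and $I$ annihilates it by Lemma \ref{lem:conc}(3). Let $-i$ be the lowest degree in which it is nonzero. Then $K(X_{m,n})$ has nonzero cohomology in degree $-i-m$. But $K(X_{m,n})$ is quasi-isomorphic to $X_{m,n}/IX_{m,n}$, which lies in degrees at least $-m$. Thus $i=0$.

The module $H^0$ is a quotient of $\bar P_0$. It surjects onto $\Delta(m,r,0)$, because $\ee_1\Delta(m,r,0)=0$. Both $\bar P_0$ and $\Delta(m,r,0)$ have $\ee_0=Z/I$, so this surjection is an isomorphism on $\ee_0$. By Lemma \ref{lem:conc}, it is an isomorphism.
\end{proof}

Combining Lemma \ref{lem:prod} with Proposition \ref{prop:res}, we find that
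\begin{equation}\label{eq:Dres}
q^{s(m-s)}D_s\ \text{ is a projective resolution of }\ \Delta(m-s,r,s).
\end{equation}
Since projective resolutions are unique up to homotopy, we also obtain
\begin{equation}\label{eq:slide}
E_1^{(r)}X_+^{(m)}\simeq X_{m,n}\simeq q^{mr}X_+^{(m)}E_1^{(r)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:A}}\label{ss:proofA}

By the horseshoe lemma, a filtered module has a projective resolution that is a one-sided twisted complex on any chosen resolutions of its layers.

\begin{proof}[Proof of (a)]
The complex $K(P_0)$ resolves $\bar P_0$. By \eqref{eq:layers} and \eqref{eq:Dres}, the layer $\mathcal F^s/\mathcal F^{s+1}$ is resolved by $q^{s(r+s)+s(m-s)}D_s=q^{sn}D_s$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $L_k$ be the module $\bar P_0$ for $m=n=k$, and let $L_k'$ be its mirror image. By (R2),
\[
E_2^{(m-j)}E_1^{(m-j)}\circ E_1^{(r)}\circ E_1^{(j)}E_2^{(j)}\cong
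q^{-mr-j(m-j)}P_j\otimes_{\Sym(\Y)}\Sym(\Y'|\Y^\circ|\Y'').
\]
Imposing $\Y'=\X'$ and $\Y''=\X''$ on both sides gives
\begin{equation}\label{eq:factor}
\bar P_j\cong q^{mr+j(m-j)}\,L_{m-j}\circ E_1^{(r)}\circ L_j'.
\end{equation}
The layers of $L_{m-j}$ are $q^{i^2}\Delta(m-j-i,0,i)$, and those of $L'_j$ are $q^{l^2}\Delta(l,0,j-l)$. Filter \eqref{eq:factor} by $i+l$. By Lemma \ref{lem:prod}, the pair $(i,l)$ contributes
\[
q^{\,r(i+l)+(i-l)^2+(m-j)l+ij}\qbin si\qbin{m-s}{l}\Delta(m-s,r,s),\qquad s=j+i-l.
\]
By \eqref{eq:Dres}, passing to $D_s$ adds $s(m-s)$ to the exponent. The sum is $j(m-j)+i(n-j)+l(r+j)$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $n=m$. Let $Q_s$ be the quotient of $\bar P_s$ by the submodule generated by all $e(w_k)\bar P_s$ with $k<s$. By \eqref{eq:factor}, $\bar P_s$ surjects onto
\[
q^{s(m-s)}L_{m-s}\circ\Delta(0,0,s).
\]
By Lemma \ref{lem:prod}, the $w_k$-component of this module is free over $Z/I$ of rank $\binom ks m!^2$. In particular it vanishes for $k<s$, so the surjection factors through $Q_s$.

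By $(*)$, the space $e(w_k)Q_s$ is spanned by the $\binom ks$ shuffles that are not backward, applied to $(\Z[x,y]/I)p_s$. It therefore has $\binom ks m!^2$ generators over $Z/I$. These generators must form a basis, and Lemma \ref{lem:conc}(1) gives
\[
Q_s\cong q^{s(m-s)}L_{m-s}\circ\Delta(0,0,s).
\]

Next we check that $d$ descends to a map $Q_s\to Q_{s-1}$. For $k<s-1$ we have $e(w_k)Q_{s-1}=0$. On the $w_{s-1}$-component, $Q_{s-1}$ maps isomorphically onto its quotient $\Delta(m-s+1,0,s-1)$. Every map from $P_s$ to this quotient is zero. So $d$ descends.

Fix $k\ge1$, and let $\bar A_s\subset e(w_k)Q_s$ be the image of $e(w_k)A_s$, with $A_s$ as in the proof of Proposition \ref{prop:res}. That proof shows that $d$ maps $\bar A_s$ onto $e(w_k)Q_{s-1}/\bar A_{s-1}$. Counting shuffles, both modules are free of rank $\binom{k-1}{s-1}m!^2$. So this map is an isomorphism, and $e(w_k)Q_\bullet$ is acyclic.

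For $k=0$, only $Q_0$ contributes. Hence $\bigoplus_sq^st^{-s}Q_s$ is a resolution of $\Delta(m,0,0)$. Replacing each $Q_s$ by its projective resolution $q^{s(m-s)}K(E_2^{(m-s)}E_1^{(m-s)})X_-^{(s)}$ proves (c).
\end{proof}

\begin{rem}\label{rem:unique}
Any twisted complex as in (a) induces a filtration on its cohomology $\bar P_0$. The $s$th step is killed by $e(w_k)$ for $k<s$, and the quotient by it is killed by $e(w_k)$ for $k\geq s$. By Lemma \ref{lem:conc}(1), this step is $\mathcal F^s$. Two such twisted complexes thus resolve the same filtered module, and are filtered homotopy equivalent. No two adjacent layers split, because $\mathcal F^s$ is generated by the single vector $1\cdot e(w_s)$.
\end{rem}

\section{The skein relation for singular Soergel bimodules}

\subsection{Recognizing Rickard complexes}

The next lemma is an integral version of \cite[Proposition 2.33]{HRW} that also covers the shifted complexes.

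\begin{lem}\label{lem:rigid}
Let $r=c-b\ge0$. Let $Y$ be a complex over $\Z$ with the same graded terms as ${}_{(c,d)}C_{(a,b)}$. If $z_{r+1}$ is null-homotopic on $Y$, then $Y\cong{}_{(c,d)}C_{(a,b)}$. The same statement holds for $C_{a,b}^\vee$.
\end{lem}

\begin{proof}
The nonzero terms are the $W_j$ with $j_0\le j\le b$, where $j_0=\max(0,c-a)$. By (W2), each differential lies in a free abelian group of rank at most one. We show that no differential between nonzero terms is divisible by a prime $p$. It is then a generator of its group. By (W1) this also applies to the Rickard complex, so the two complexes agree up to signs.

Suppose that the differential between $W_j$ and $W_{j-1}$ is divisible by $p$, where $j_0<j\le b$. Extend scalars on the incoming side to the field of rational functions over $\mathbb F_p$ in the variables $\X_1'\cup\X_2'$. Then $W_i$ becomes the space of functions on the set of pairs of subsets
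\[
J\subset\X_2',\quad |J|=i,\qquad V\subset\X_1'\cup J,\quad |V|=c.
\]
The outgoing ring acts by evaluating $\X_1$ at $V$. So the complex and the null-homotopy decompose according to $V$.

Choose $V$ with $|V\cap\X_2'|=j_0$. The corresponding summand of $W_i$ has dimension $\binom{b-j_0}{i-j_0}$. There is a variable $x\in\X_2'\setminus V$, and $e_{r+1}(V-\X_2')$ contains the monomial $\pm x^{r+1}$. Thus $z_{r+1}$ acts invertibly on this summand of the complex, which is therefore exact. The vanishing differential now forces
\[
0=\sum_{i=j_0}^{j-1}(-1)^i\binom{b-j_0}{i-j_0}=\pm\binom{b-j_0-1}{j-j_0-1}
\]
in $\Z$, a contradiction. The argument does not depend on the direction of the differentials.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Apply $\Phi$ at the weight $(0,a,b)$, with $(m,n)=(b,c)$, and erase edges labeled $0$. The ladder for $P_j$ passes through the weights
\[
(0,a,b)\to(0,a+j,b-j)\to(c,a+j-c,b-j)\to(c,d,0).
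\]
So it is the web $W_j$. The alphabets $\X$ and $\Y$ become $\X_2'$ and $\X_1$.

For $b\ge1$, the element $z_{r+1}$ kills the module resolved by $X_{b,c}$, so it is null-homotopic on $X_{b,c}$. The same holds for the mirror image. Lemma \ref{lem:rigid} now gives the following isomorphisms, which are trivial for $b=0$:
\begin{equation}\label{eq:cross}
\begin{aligned}
\Phi(X_{b,c})\one_{(0,a,b)}&\cong q^{b(r+1)}t^{-b}\,{}_{(c,d)}C_{(a,b)},\\
\Phi(X_+^{(b)})\one_{(0,a,b)}&\cong q^bt^{-b}C_{a,b},\qquad
\Phi(X_-^{(b)})\one_{(0,a,b)}\cong C^\vee_{a,b}.
\end{aligned}
\end{equation}

Let $A$ be any complex in $\U^+$ with $m$ letters $2$ and $n$ letters $1$. By associativity, we may split off all rungs of color $2$ together at the start, and merge in all rungs of color $1$ together at the end. The images of dots and crossings are linear in the variables that remain on the outer uprights. Hence
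\begin{equation}\label{eq:local}
\Phi(A)\one_{(k,a,m+l)}\cong(M_{k,n}\boxtimes\one)\star\big(\one_k\boxtimes\Phi(A)\one_{(0,a,m)}\boxtimes\one_l\big)\star(\one\boxtimes S_{m,l}).
\end{equation}
Apply \eqref{eq:local} and \eqref{eq:cross} to the factors of $D_s$, and compare with \eqref{eq:digon}. This gives
\[
\Phi(D_s)\one_{(0,a,b)}\cong q^{b-s}t^{s-b}\mathsf D_s.
\]
So parts (a) and (b) of Theorem \ref{thm:A} map to the stated relations.

In part (c), the left side maps to $q^bt^{-b}C_{a,b}$. In the $s$th term on the right, the $b$-strand splits into edges $s$ and $b-s$. The first crosses the $a$-strand by $C^\vee_{a,s}$, the second passes through $K(F^{(a-b+s)}\one_{a,b-s})$, and the two edges merge again. \qed

\medskip

Applying $\Phi$ to \eqref{eq:slide} gives integral forms of \cite[Lemma 2.32 and Proposition 2.31]{HRW}. For $r=c-b\geq0$, they read
\begin{align}
E^{(r)}\star C_{a,b}&\simeq q^{br}\,{}_{(c,d)}C_{(a,b)},\label{eq:cautis}\\
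{}_{(c,d)}C_{(a,b)}&\simeq(M_{r,b}\boxtimes\one_d)\star(\one_r\boxtimes C_{d,b})\star(S_{r,d}\boxtimes\one_b).\label{eq:MCS}
\end{align}

\section{The full twist and the ribbon element}

\subsection{The two complexes}\label{ss:rib}

We work in the integral 2-category $\U=\U(\mathfrak{sl}_2)$ of \cite{KLMS}. Let
\[
\chi_p^+\colon F^{(l)}E^{(k)}\to F^{(l-1)}E^{(k-1)}
\]
split a thin strand off each factor and join the two by a cap carrying $p$ dots. The Rickard complex is
\[
T\one_\lambda=\Big(\bigoplus_{j\ge\max(0,-\lambda)}q^jt^{-j}F^{(\lambda+j)}E^{(j)}\one_\lambda,\ \chi_0^+\Big).
\]
The inverse ribbon complex is
\[
\rib\one_\lambda=\Big(\bigoplus_{k\ge0}q^{k(\lambda+1)}t^{-k}F^{(k)}E^{(k)}\one_\lambda\otimes{\textstyle\bigwedge}[\zeta_1,\dots,\zeta_k],\ \delta^v+\delta^h\Big),
\]
where $\zeta_i$ has weight $q^{2i}t^{-1}$. If $\M$ and $\M'$ are the alphabets on $F^{(k)}$ and $E^{(k)}$, then
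\[
\delta^v=(-1)^k\sum_i\big(e_i(\M)-e_i(\M')\big)\zeta_i^*.
\]
The differential $\delta^h$ lowers $k$ by one. Its component from $\zeta_{i_1}\cdots\zeta_{i_l}$ to $\zeta_{j_1}\cdots\zeta_{j_l}$ vanishes unless every $i_\nu-j_\nu$ is $0$ or $1$. In that case it is $\chi_p^+$ with $p=\sum(i_\nu-j_\nu)$.

As observed in \cite[Remark 3.18]{HRW}, these formulas describe the bicomplex $\tilde r^{-1}$ of \cite[\S11]{BH}, without its overall shift. Beliakova and Habiro show that $\tilde r$ is isomorphic to their ribbon bicomplex.

\begin{rem}
Let $\mathsf T$ be the Rickard complex as normalized in \cite{BH}. For $\lambda\ge0$ it equals $T$. For $\lambda<0$ we have $T\one_\lambda\cong q^{-\lambda}t^{\lambda}\mathsf T\one_\lambda$; see \cite[Corollary 5.5]{KLMS} and \cite[Remark 2.24]{HRW}. So for $\lambda\ge0$, Theorem \ref{thm:C} says $\mathsf T^2\one_\lambda\simeq\rib\one_\lambda$, which is the conjecture as stated. For $\lambda<0$ it is the conjecture with $|\lambda|$ in the grading shift, as the Euler characteristic requires.
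\end{rem}

Fix $\lambda$. For $b\ge\max(0,-\lambda)$, put $a=b+\lambda$, and let $\Phi_b$ be the 2-functor that sends $\lambda$ to $(a,b)$. Then
\[
\Phi_b(T^2\one_\lambda)\cong q^{a+b}t^{-a-b}\,C_{b,a}\star C_{a,b}.
\]

\subsection{The full twist over the integers}

\begin{lem}\label{lem:inv}
The complex $C_{a,b}$ is invertible up to homotopy over $\Z$.
\end{lem}

\begin{proof}
The terms of $C_{a,b}$ have adjoints. So $C_{a,b}$ has an adjoint complex $C^*$, with unit and counit defined over $\Z$. Over any field, the Rickard complex acts invertibly on the bounded homotopy category of an integrable 2-representation \cite[Theorem 5.18]{Rou}; see also \cite{CR,V2}. Hence the cones of the unit and counit are contractible modulo every prime.

By Lemma \ref{lem:hom}(2), their endomorphism complexes in internal degree zero are bounded complexes of finitely generated free abelian groups, acyclic modulo every prime. These complexes are therefore acyclic, and the cones are contractible.
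\end{proof}

\begin{prop}\label{prop:FT}
Over $\Z$, we have $\Phi_b(\rib\one_\lambda)\simeq q^{2b}t^{-2b}C_{b,a}\star C_{a,b}$.
\end{prop}

\begin{proof}
Let $R_l$ be the part of $\Phi_b(\rib)$ of exterior degree $l$, with differential $\delta^h$. The proof of \cite[Proposition 3.20]{HRW} gives an isomorphism of complexes
\[
R_l\cong q^{l+b(\lambda+l+1)}t^{-l-b}\,F^{(l)}\star{}_{(a+l,b-l)}C_{(a,b)}.
\]
It is the decomposition of $F^{(l)}F^{(k-l)}$ by Schur polynomials from \cite[Theorem 5.1.1]{KLMS}, which holds over $\Z$. By \eqref{eq:cautis}, or by (W1) when $\lambda+l<0$, we get
\[
R_l\simeq q^{l+b}t^{-l-b}F^{(l)}E^{(\lambda+l)}\star C_{a,b}.
\]
Put $Y=\Phi_b(\rib)\star C^*$. By Lemma \ref{lem:inv} and homological perturbation, $Y$ is homotopy equivalent to a complex with the same graded terms as $q^{2b}t^{-2b}C_{b,a}$.

Consider the endomorphism $e_1(\X_2-\X_1')=-z_1$ of $Y$. By (W1) for $C_{a,b}$, the endomorphism it induces on $Y\star C_{a,b}\simeq\Phi_b(\rib)$ is homotopic to $e_1(\X_2-\X_2')$. This is null-homotopic, with homotopy given by signed multiplication by $\zeta_1$ \cite[Proposition 3.17]{HRW}. Since $C_{a,b}$ is invertible, $z_1$ is null-homotopic on $Y$.

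Lemma \ref{lem:rigid} now gives $Y\simeq q^{2b}t^{-2b}C_{b,a}$. Compose with $C_{a,b}$ to finish.
\end{proof}

\begin{cor}\label{cor:HRW}
The skein relation \cite[Theorem 3.4]{HRW} holds over $\Z$.
\end{cor}

\begin{proof}
Its proof uses \cite[Proposition 2.31 and Theorem 3.24]{HRW}. Their integral forms are \eqref{eq:MCS}, together with (W1) when $a<b$, and Proposition \ref{prop:FT}. The remaining steps are homological perturbation and the isomorphisms of \cite[Propositions 3.12 and 3.27]{HRW}. These isomorphisms are a unitriangular change of basis and digon removal by Schur polynomials, and both are invertible over $\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Let $\Lambda$ be the ring of symmetric functions. Extend $\Phi_b$ to $\U\one_\lambda\otimes\Lambda$ by letting $\Lambda$ act through $\X_1'$.

Let each of $A$ and $B$ be one of the complexes $T^2\one_\lambda$ and $q^\lambda t^{-\lambda}\rib\one_\lambda$. Both are bounded above, with a finite sum in each degree. Let $H(A,B)$ be the Hom complex in $\U\one_\lambda\otimes\Lambda$, in internal degree zero. Let $H_b(A,B)$ be the corresponding complex for $\Phi_bA$ and $\Phi_bB$.

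By Lemma \ref{lem:hom}(1), there are surjections $H_{b+1}(A,B)\to H_b(A,B)$ compatible with composition. Each factor in the product that defines the Hom complex stabilizes for large $b$. Therefore
\[
H(A,B)=\varprojlim_b H_b(A,B).
\]

By Proposition \ref{prop:FT} and Lemma \ref{lem:inv}, the complexes $\Phi_bA$ and $\Phi_bB$ are homotopy equivalent and invertible. The degree zero endomorphisms of an identity bimodule are the integers. So the cohomology of $H_b(A,B)$ is $\Z$, placed in degree $0$ and generated by a homotopy equivalence.

The transition maps send homotopy equivalences to homotopy equivalences, so they are quasi-isomorphisms. By the Milnor exact sequence, each map $H(A,B)\to H_b(A,B)$ is a quasi-isomorphism.

Fix one value of $b$, and lift a homotopy equivalence and its inverse to chain maps in $\U\one_\lambda\otimes\Lambda$. Both composites are homotopic to the identity, because their images under $\Phi_b$ are. Applying the augmentation $\Lambda\to\Z$ gives a homotopy equivalence in $\U$. \qed

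\appendix
\section{Morphism spaces}

\begin{lem}\label{lem:hom}
Let $A$ and $B$ be 1-morphisms of $\U$ with source $\lambda$ and the same target.
\begin{enumerate}
\item The map $\Hom(A,B)\otimes\Lambda\to\Hom(\Phi_bA,\Phi_bB)$ is surjective. Its kernel decreases as $b$ grows, and vanishes in any given degree for large $b$.
\item The group $\Hom(\Phi_bA,\Phi_bB)$ is free of finite rank in each degree. Its formation commutes with reduction modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\lambda\ge0$. By adjunction, we may assume $A=\one_\lambda$. By \cite[\S5]{KLMS}, which works over $\Z$, $B$ is then a direct sum of shifts of the 1-morphisms $F^{(k)}E^{(k)}\one_\lambda$. A second adjunction reduces us to $A=B=E^{(k)}\one_\lambda$. These reductions are $\Lambda$-linear and commute with every $\Phi_b$.

By \cite[\S5.4]{KLMS}, $\End(E^{(k)}\one_\lambda)=\Sym(\M')\otimes\Lambda$, where the second factor consists of bubbles. The functor $\Phi_b$ evaluates bubbles at $\X_2'-\X_1'$ \cite[Remark 2.20]{HRW}.

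The bimodule $\Phi_b(E^{(k)})$ is zero if $k>b$. Otherwise it is a shift of the ring $\Sym(\X_1'|\M'|\X_2)$, where the alphabets have sizes $a$, $k$, $b-k$ and $\X_2'=\M'+\X_2$. This ring is generated by the two boundary rings, so it is its own bimodule endomorphism ring. This holds over any coefficient ring, which proves (2).

The map in (1) is now
\[
\Sym(\M')\otimes\Lambda\otimes\Lambda\to\Sym(\X_1'|\M'|\X_2),
\]
where the two copies of $\Lambda$ are evaluated at $\M'+\X_2-\X_1'$ and at $\X_1'$. After an automorphism of the source that does not depend on $b$, they are evaluated at $\X_2$ and $\X_1'$. The map is then surjective. Its kernel is generated by the $e_i$ with $i>b-k$ in the first copy and the $e_i$ with $i>a$ in the second. This proves (1).

For $\lambda<0$, use $E^{(k)}F^{(k)}\one_\lambda$ and $F^{(k)}\one_\lambda$ in the same way.
\end{proof}

\end{document}
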